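\documentclass[a4paper,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\F}{\mathcal{F}}

\title{The invariants of blocks with defect group $D_{2^n}\ast C_{2^m}$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Sambale computed $k(B)$, $k_i(B)$ and $l(B)$ for the $2$-blocks $B$ whose defect group is a central product $D_{2^n}\ast C_{2^m}$ with $n\ge3$ and $m\ge2$. We give a short proof of his theorem. The numbers $k(B)$ and $l(B)$ come from the traces of fixed-point-free permutations of $\Irr(B)$. The heights are then read off from one sum of squares, for all non-nilpotent blocks at once.
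\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite group and $(K,R,F)$ is a $2$-modular system such that $F=R/(\pi)$ is algebraically closed and $K$ contains a primitive $|G|$-th root of unity. The valuation $\nu$ of $K$ is normalized by $\nu(2)=1$. For a block $B$ of $RG$ with defect group $D$ we put $k(B):=\lvert\Irr(B)\rvert$ and $l(B):=\lvert\IBr(B)\rvert$. A character $\chi\in\Irr(B)$ has \emph{height} $h(\chi):=\nu(\chi(1))-\nu(|G:D|)$, and $k_i(B)$ counts the characters of height $i$.

These invariants were found by Brauer \cite{Brauer} for dihedral defect groups, and by Olsson \cite{Olsson} for quaternion and semidihedral ones. Sambale settled the direct products $D_{2^n}\times C_{2^m}$ in \cite{Sdirect}, and then in \cite{Scentral} (see also Chapter~9 of \cite{Sbook}) the groups
\[D=\langle x,y,z\mid x^{2^{n-1}}=y^2=z^{2^m}=[x,z]=[y,z]=1,\ yxy^{-1}=x^{-1},\ x^{2^{n-2}}=z^{2^{m-1}}\rangle\cong D_{2^n}\ast C_{2^m}\]
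with $n\ge3$ and $m\ge2$. From now on $D$ is this group. We reprove the main theorem of \cite{Scentral} as Theorem~\ref{main}.

The proof in \cite{Scentral} obtains $k(B)-l(B)$ from the results on direct products. It bounds $k(B)$ from below by a theorem of Külshammer and Okuyama on centrally controlled blocks. It bounds $k(B)$ from above by optimizing over the possible shapes of the generalized decomposition matrix, separately for each fusion system. We need none of these three steps. Instead we show that all cosets of a quaternion subgroup of $D$ contribute equally to Brauer's formula $k(B)=\sum l(b_u)$. On the coset of $z$ every summand is known, so we get $k(B)$ exactly, and $l(B)$ follows. For the heights we orthogonalize the columns of generalized decomposition numbers at $z$. A single inequality then replaces the list of shapes.

Several ingredients are borrowed. The permutations of $\Irr(B)$ are given by the $\ast$-construction of Broué and Puig \cite{BPstar}, and it was Robinson \cite{Robinson} who observed that they have no fixed points. Our count is an analogue of a theorem of Watanabe \cite{Watanabe} on abelian defect groups. The fusion patterns in Section~2 were first described in \cite{Scentral}. Like that paper, we rely on the classical Cartan matrices of dihedral blocks and on Brauer's contributions. The proof of Lemma~\ref{olsson} is the argument of \cite{Brauer,Scentral}, and the final inequality is modelled on one for a single column in \cite{Sdirect}.

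A proof of the blockwise Alperin weight conjecture has recently been announced \cite{AWC}. It would yield $l(B)$ and $k(B)$, but not the heights. We use neither this result nor the classification of finite simple groups.

\section{Subsections}

We abbreviate
\[q:=2^{n-2},\qquad t:=x^q,\qquad w:=yz^{2^{m-2}},\qquad Q:=\langle x,w\rangle,\qquad Z:=\langle z\rangle=\Z(D).\]
Then $Q$ is a quaternion group of order $4q$ with $D=QZ$ and $Q\cap Z=\langle t\rangle$. Thus $|D|=2^{m+1}q$, the group $D/Q$ is cyclic of order $2^{m-1}$, and $D/Z$ is dihedral of order $2q$. (The four-group counts as dihedral.) Let
\[Q_1:=\langle x^{q/2},w\rangle Z,\qquad Q_2:=\langle x^{q/2},xw\rangle Z.\]

\begin{Lemma}\label{aut}
Suppose that $Z\le P\le D$ and that $1\ne\alpha\in\Aut(P)$ has odd order. Then $P$ is conjugate in $D$ to $Q_1$ or $Q_2$. Moreover, $\alpha$ fixes $Z$ pointwise and restricts to an automorphism of order $3$ of $P\cap Q\cong Q_8$.
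\end{Lemma}
\begin{proof}
We have $P=SZ$ with $S:=P\cap Q$. If $S$ were cyclic, $P$ would be abelian of rank at most $2$, with $|P|=|S||Z|/2<(\exp P)^2$. Such a group has no nontrivial automorphism of odd order. So $S$ is a quaternion group and $\Z(P)=Z$. As $Z$ is a cyclic $2$-group, $\alpha$ acts trivially on it.

Let $g=vc\in P\setminus Z$ with $v\in S$, $c\in Z$ and $g^2=t$. Then $v^2\in\langle t\rangle$ and $v\notin\langle t\rangle$. This forces $v^2=t$, so $c^2=1$ and $g\in S$. Since $S$ is generated by its elements of order $4$, we get $S=\langle g\in P\setminus Z:g^2=t\rangle$. Therefore $\alpha$ acts on $S$, and it does so nontrivially. It follows that $S\cong Q_8$ and that $\alpha$ has order $3$. Finally, $S=\langle x^{q/2},x^iw\rangle$ for some $i$, and conjugation by $x$ changes $i$ by $2$.
\end{proof}

Fix a Sylow $B$-subpair $(D,b_D)$ and let $\F$ be the associated fusion system. Define
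\[r:=\bigl|\{i\in\{1,2\}:3\text{ divides }\lvert\Aut_\F(Q_i)\rvert\}\bigr|.\]
The values $r=2,1,0$ are the cases called (aa), (ab), (bb) in \cite{Scentral}, where (ab) includes the symmetric case (ba). If $n=3$, then $Q_1=Q_2=D$. Hence $r=1$ requires $n\ge4$.

\begin{Lemma}\label{fusion}\hfill
\begin{enumerate}[(i)]
\item $\C_\F(c)=\F$ for all $c\in Z$. If $r=0$, then $B$ is nilpotent.
\item For $c\in Z$ the coset $cQ$ is a union of $\F$-classes, namely $\{c\}$, $\{ct\}$ and $q+1-r$ classes outside $Z$.
\item The elements $x,x^2,\ldots,x^{q-1}$ lie in distinct $\F$-classes.
\item $\F/Z$ has $3-r$ classes of involutions.
\end{enumerate}
\end{Lemma}
\begin{proof}
By Alperin's fusion theorem (Theorem~I.3.5 in \cite{AKO}), $\F$ is generated by the groups $\Aut_\F(P)$ with $P$ fully normalized and centric. Such a $P$ contains $Z$, and $\Aut_\F(P)$ is generated by its Sylow $2$-subgroup $\Aut_D(P)$ and its elements of odd order. By Lemma~\ref{aut}, $\F$ is therefore generated by the inner automorphisms of $D$ and the elements of order $3$ in $\Aut_\F(Q_1)$ and $\Aut_\F(Q_2)$. All these maps fix $Z$ pointwise and send elements of $Q$ into $Q$. This proves (i) and reduces (ii) to the case $c=1$.

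The $q+1$ classes of $D$ in $Q\setminus\langle t\rangle$ are $\{x^{\pm i}\}$ for $0<i<q$, together with $\langle x^2\rangle w$ and $\langle x^2\rangle xw$. For $n\ge4$, an automorphism of order $3$ of $Q_1$ (resp. $Q_2$) joins the class of $w$ (resp. $xw$) to that of $x^{q/2}$, and causes no other fusion in $Q$. For $n=3$ it joins all three classes. So in every case these three classes merge into $3-r$ classes, and (ii) and (iii) follow. The same three classes are stable under multiplication by $t$, and their images are the involutions of $Q/\langle t\rangle\cong D/Z$. This gives (iv).
\end{proof}

For $u\in D$ let $b_u$ be the block of $R\C_G(u)$ with $(\langle u\rangle,b_u)\le(D,b_D)$. It depends only on $\langle u\rangle$. From each $\F$-class choose an element $u$ with $\lvert\C_D(u)\rvert$ maximal, and call the resulting set $\mathcal{R}$. Then $Z\subseteq\mathcal{R}$, and we may take $x\in\mathcal{R}$ because $|D:\C_D(x)|=2$. We recall three standard results.
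\begin{enumerate}
\item[(A)] The pairs $(u,b_u)$ with $u\in\mathcal{R}$ represent the conjugacy classes of $B$-subsections \cite{AB}. For $u\in\mathcal{R}$ the block $b_u$ has defect group $\C_D(u)$ and fusion system $\C_\F(u)$ (Theorem~IV.3.19 in \cite{AKO}). Let $C_u$ be its Cartan matrix. Then $b_u$ dominates a block of $\C_G(u)/\langle u\rangle$ with defect group $\C_D(u)/\langle u\rangle$, fusion system $\C_\F(u)/\langle u\rangle$ and Cartan matrix $|\langle u\rangle|^{-1}C_u$ (Lemma~3 in \cite{SIV}).

\item[(B)] A nilpotent block with defect group $P$ has Cartan matrix $(|P|)$, and it has as many characters of height $i$ as $P$ has irreducible characters of degree $2^i$. A block with abelian defect group and inertial index $1$ is nilpotent \cite{BPnil}.

\item[(C)] A block with dihedral defect group of order $2q\ge4$, whose fusion system has $3-r$ classes of involutions, has $r+1$ irreducible Brauer characters \cite{BrauerIV,Brauer}. For $r=1$ and $r=2$ its Cartan matrix with respect to a suitable basic set is
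\[\begin{pmatrix}q/2+1&2\\2&4\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}q/2+1&1&1\\1&2&0\\1&0&2\end{pmatrix},\]
respectively (see the tables in \cite{Erdmann}).\footnote{Erdmann's decomposition matrices of types $2A$, $2B$, $3A$, $3K$, $3B$ are reproduced in Section~2 of \cite{Macgregor}. If $e_1,e_2,\ldots$ are the columns printed there, the displayed matrices are the Gram matrices of $(e_2,2e_2-e_1)$, $(e_2,e_1)$, $(e_2,e_2-e_3,e_2+e_3-e_1)$, $(e_2,e_2-e_3,e_1)$ and $(e_2,e_1-e_3,e_3)$.}
\end{enumerate}

\begin{Lemma}\label{local}
We have $l(b_u)=1$ for $u\in\mathcal{R}\setminus Z$, and $l(b_z)=r+1$. If $r>0$, then up to basic sets $C_z$ is $2^m$ times the matrix in \textup{(C)}.
\end{Lemma}
\begin{proof}
Write $u=vc$ with $v\in Q\setminus\langle t\rangle$ and $c\in Z$. Since $\C_Q(v)$ is cyclic, $\C_D(u)=\C_Q(v)Z$ is abelian. Its automorphism group is a $2$-group by Lemma~\ref{aut}, so $l(b_u)=1$ by (A) and (B). The block dominated by $b_z$ has defect group $D/Z$ and fusion system $\F/Z$. The remaining claims thus follow from (A), (C) and Lemma~\ref{fusion}(iv).
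\end{proof}

\section{The numbers $k(B)$, $k_i(B)$ and $l(B)$}

For $\chi\in\Irr(B)$ and $u\in D$ let $d^u_\chi:=(d^u_{\chi\phi})_{\phi\in\IBr(b_u)}$ be the row of generalized decomposition numbers. We write $(\,\cdot\,,\cdot\,)$ for the standard Hermitian product of columns indexed by $\Irr(B)$. The following facts hold for arbitrary defect groups.
\begin{enumerate}
\item[(D)] The matrix $X:=(d^u_{\chi\phi})$, with rows indexed by $\chi$ and columns by the pairs $(u,\phi)$ with $u\in\mathcal{R}$, is square and invertible. Conjugate subsections have the same columns, and columns of non-conjugate subsections are orthogonal. The columns of $(u,b_u)$ have Gram matrix $C_u$. If $\xi$ is a primitive $|\langle u\rangle|$-th root of unity, then $d^u_{\chi\phi}\in\mathbb{Z}[\xi]$, and for odd $i$ the automorphism $\xi\mapsto\xi^i$ takes $d^u_{\chi\phi}$ to $d^{u^i}_{\chi\phi}$ (see Chapter~5 of \cite{Nagao}).

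\item[(E)] Let $u\in\Z(D)$ and $\chi,\psi\in\Irr(B)$ with $h(\psi)=0$. Then the contribution $m^u_{\chi\psi}:=|D|\,d^u_\chi C_u^{-1}\overline{d^u_\psi}^{\mathrm{T}}$ satisfies $\nu(m^u_{\chi\psi})=h(\chi)$. In particular $d^u_\chi\ne0$ (see (5H) in \cite{BrauerSec}).

\item[(F)] If $l(b_u)=1$ and $h(\chi)=0$, then $d^u_\chi$ is a unit of $R$ (Corollary~2 in \cite{Broue}).

\item[(G)] Let $\lambda$ be a linear character of $D$ which is constant on $\F$-classes. For each $\chi\in\Irr(B)$ there is a character $\lambda\ast\chi\in\Irr(B)$ such that $d^u_{\lambda\ast\chi}=\lambda(u)d^u_\chi$ for all $u\in\mathcal{R}$ (see \cite{BPstar,Robinson}, or Lemma~10 in \cite{SIV}).
\end{enumerate}

The next lemma is the key step.

\begin{Lemma}\label{trace}
For every $c\in Z$ we have
\[k(B)=2^{m-1}\bigl(l(b_c)+l(b_{ct})+q+1-r\bigr).\]
\end{Lemma}
\begin{proof}
Let $1\ne\lambda\in\Irr(D/Q)$. By Lemma~\ref{fusion}(ii) we can apply (G). It says that $\Pi X=X\Delta$, where $\Pi$ is the $0$-$1$ matrix of the map $\chi\mapsto\lambda\ast\chi$, and $\Delta$ is diagonal with entry $\lambda(u)$ at $(u,\phi)$. Since $\lambda(z)\ne1$ and $d^z_\chi\ne0$ by (E), the map has no fixed point. As $X$ is invertible, we obtain
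\[\sum_{u\in\mathcal{R}}\lambda(u)l(b_u)=\operatorname{tr}\Delta=\operatorname{tr}\Pi=0.\]
Thus the function $f(cQ):=\sum_{u\in\mathcal{R}\cap cQ}l(b_u)$ on $D/Q$ is orthogonal to all nontrivial irreducible characters, and so it is constant. Its $2^{m-1}$ values add up to $k(B)$ by (D). Lemmas~\ref{fusion}(ii) and \ref{local} give $f(cQ)=l(b_c)+l(b_{ct})+q+1-r$.
\end{proof}

We also need the bound predicted by Olsson's conjecture.

\begin{Lemma}\label{olsson}
$k_0(B)\le2^{m+1}$.
\end{Lemma}
\begin{proof}
For odd $i$ the block $b_{x^i}=b_x$ has Cartan matrix $(\lvert\C_D(x)\rvert)=(2^mq)$. Let $d(x^i)$ be the only column of the subsection $(x^i,b_x)$. Conjugation by $y$ shows $d(x^i)=d(x^{-i})$. Hence the entries of $d(x)$ are real elements of $\mathbb{Z}[\xi]$, where $\xi$ has order $2q$. We can therefore write
\[d(x)=a_0+\sum_{0<j<q/2}(\xi^j+\xi^{-j})a_j\]
with integral columns $a_j$. Averaging over the Galois group of $\mathbb{Q}(\xi)$ gives
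\[a_0=\frac2q\bigl(d(x)+d(x^3)+\ldots+d(x^{q-1})\bigr).\]
These $q/2$ summands are orthogonal by Lemma~\ref{fusion}(iii), so $(a_0,a_0)=\frac2q\cdot2^mq=2^{m+1}$. Since $\xi\equiv1\pmod\pi$, we have $d(x)\equiv a_0\pmod\pi$. By (F), $a_0$ has a nonzero entry at every character of height $0$.
\end{proof}

\begin{Theorem}[Sambale]\label{main}
We have
\[k(B)=2^{m-1}(2^{n-2}+3+r),\qquad k_0(B)=2^{m+1},\qquad l(B)=r+1,\]
where $r=2,1,0$ in the cases \textup{(aa)}, \textup{(ab)}, \textup{(bb)} respectively. The characters of positive height are distributed as follows.
\begin{enumerate}[(i)]
\item If $n=3$, then $k_1(B)=2^{m-1}(r+1)$.
\item If $n\ge4$, then $k_1(B)=2^{m-1}(2^{n-2}-1)$ and $k_{n-2}(B)=2^{m-1}r$.
\end{enumerate}
Consequently $B$ satisfies Brauer's $k(B)$-conjecture, his height zero conjecture and the Alperin--McKay conjecture.
\end{Theorem}
\begin{proof}
\textbf{The numbers $k(B)$ and $l(B)$.}
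As $m\ge2$, both $z$ and $zt$ generate $Z$, so $b_{zt}=b_z$. Lemma~\ref{trace} with $c=z$ and Lemma~\ref{local} yield
\begin{equation}\label{k}
k(B)=2^{m-1}(q+3+r).
\end{equation}
Taking $c=1$ instead, we find $l(B)+l(b_t)=2(r+1)$. The block $b_t$ of $\C_G(t)$ also has defect group $D$ and fusion system $\F$, by (A) and Lemma~\ref{fusion}(i). For this block the last equation reads $2l(b_t)=2(r+1)$. Hence $l(B)=r+1$.

\textbf{The heights.}
If $r=0$, then $B$ is nilpotent. The group $D$ has $|D:D'|=2^{m+1}$ linear characters and an abelian subgroup of index $2$. So its other irreducible characters have degree $2$, and there are $(|D|-2^{m+1})/4=2^{m-1}(q-1)$ of them. Now (B) gives the claim.

Let $r\in\{1,2\}$, and let $\zeta$ be a primitive $2^m$-th root of unity. By Lemma~\ref{local}, a change of basic set turns the columns of $(z,b_z)$ into columns $d_0,\ldots,d_r$ over $\mathbb{Z}[\zeta]$ with
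\[(d_0,d_0)=2^{m-1}(q+2),\qquad(d_0,d_i)=2^{m+1}/r,\qquad(d_i,d_j)=2^{m+2}\delta_{ij}/r\qquad(1\le i,j\le r).\]
Put
\begin{equation}\label{s}
s:=2d_0-(d_1+\ldots+d_r).
\end{equation}
Then $s,d_1,\ldots,d_r$ are pairwise orthogonal and $(s,s)=2^{m+1}q=|D|$. The matrix $(m^z_{\chi\psi})$ is $|D|$ times the orthogonal projection onto their span. Therefore
\begin{equation}\label{contr}
m^z_{\chi\psi}=s(\chi)\overline{s(\psi)}+\frac{rq}{2}\sum_{i=1}^rd_i(\chi)\overline{d_i(\psi)}.
\end{equation}
The integer $rq/2$ is even, because $q\ge4$ when $r=1$.

For $\alpha=\sum_{0\le j<2^{m-1}}\alpha_j\zeta^j$ with $\alpha_j\in\mathbb{Z}$, let $\|\alpha\|^2:=\sum_j\alpha_j^2$. This is the average of the Galois conjugates of $\alpha\overline\alpha$, and it equals $1$ only if $\alpha$ is a root of unity. Define
\[\sigma(\chi):=\|s(\chi)\|^2,\qquad\tau(\chi):=r\sum_{i=1}^r\|d_i(\chi)\|^2.\]
Averaging the equations for $(s,s)$ and $(d_i,d_i)$ over the Galois group, we get
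\begin{equation}\label{sums}
\sum_{\chi\in\Irr(B)}\sigma(\chi)=2^{m+1}q,\qquad\sum_{\chi\in\Irr(B)}\tau(\chi)=2^{m+2}r.
\end{equation}

Let $\psi\in\Irr(B)$ have height $0$. By (E) and \eqref{contr}, $s(\psi)\overline{s(\psi)}$ is a unit of $R$. By \eqref{s}, the numbers $d_1(\psi),\ldots,d_r(\psi)$ then cannot all vanish. Thus $\sigma(\psi)\ge1$ and $\tau(\psi)\ge r$.

Keep one such $\psi$ fixed, and let $\chi$ have positive height. Then $m^z_{\chi\psi}\in2R$ by (E), so $s(\chi)\in2R$ by \eqref{contr}. As $2$ is totally ramified in $\mathbb{Q}(\zeta)$, this means $s(\chi)\in2\mathbb{Z}[\zeta]$. By \eqref{s} also $d_1(\chi)+\ldots+d_r(\chi)\in2\mathbb{Z}[\zeta]$, and hence
\begin{equation}\label{parity}
d_1(\chi)\in2\mathbb{Z}[\zeta]\quad\text{if }r=1,\qquad\qquad\|d_1(\chi)\|^2\equiv\|d_2(\chi)\|^2\pmod4\quad\text{if }r=2.
\end{equation}
It follows that $\sigma(\chi)$ and $\tau(\chi)$ are multiples of $4$. They are not both zero, since $m^z_{\chi\psi}\ne0$.

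Combining these estimates with \eqref{sums}, \eqref{k} and Lemma~\ref{olsson}, we obtain
\begin{align*}
2^{m+1}(q+2r)=\sum_{\chi\in\Irr(B)}\bigl(\sigma(\chi)+\tau(\chi)\bigr)&\ge(1+r)k_0(B)+4\bigl(k(B)-k_0(B)\bigr)\\
&=2^{m+1}(q+3+r)-(3-r)k_0(B)\ \ge\ 2^{m+1}(q+2r).
\end{align*}
So equality holds throughout. Hence $k_0(B)=2^{m+1}$, and the pair $(\sigma,\tau)$ equals $(1,r)$ at the characters of height $0$ and $(4,0)$ or $(0,4)$ at the others. In particular $s(\psi)$ is a root of unity, exactly one of $d_1(\psi),\ldots,d_r(\psi)$ is nonzero, and that one is a root of unity too. We now evaluate \eqref{contr} and apply (E).
\begin{itemize}
\item If $(\sigma(\chi),\tau(\chi))=(4,0)$, then $s(\chi)/2$ is a root of unity. So is $m^z_{\chi\psi}/2$, and $h(\chi)=1$. By the first sum in \eqref{sums}, the number of these characters is $(2^{m+1}q-2^{m+1})/4=2^{m-1}(q-1)$.
\item If $(\sigma(\chi),\tau(\chi))=(0,4)$, then \eqref{parity} shows that $rd_i(\chi)/2$ is a root of unity for $1\le i\le r$. So is $m^z_{\chi\psi}/q$, and $h(\chi)=n-2$. By the second sum in \eqref{sums}, the number of these characters is $(2^{m+2}r-2^{m+1}r)/4=2^{m-1}r$.
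\end{itemize}
This proves (ii). For $n=3$ both families have height $1$, which gives (i).

\textbf{The conjectures.}
We have $k(B)\le2^{m-1}(q+5)\le2^{m+1}q=|D|$. The group $D$ is nonabelian and $k_1(B)>0$, as the height zero conjecture requires. Finally, the Brauer correspondent of $B$ in $\N_G(D)$ has defect group $D$, so it also has $2^{m+1}$ characters of height $0$.
\end{proof}

The trace argument of Lemma~\ref{trace} uses little about $D$. For any prime and any block, let $Q$ be a subgroup of the defect group which contains the focal subgroup and satisfies $D=Q\Z(D)$. The same proof shows that $\sum_{u\in\mathcal{R}\cap cQ}l(b_u)=k(B)/|D:Q|$ for all $c\in D$. For the applications of Theorem~\ref{main} to the weight conjectures of Alperin and Robinson we refer to Sections~4 and 5 of \cite{Scentral}.

\end{document}
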